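\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{eucal}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\newcommand\op{\mathcal}
\newcommand\cat{\mathsf}
\newcommand\vp{\varphi}
\newcommand\tot{\mathbin{\widetilde{\otimes}}}
\newcommand\sq{\mathbin{\square}}
\newcommand\Bimod[2]{\cat{Bimod}_{#1,#2}}
\newcommand\Bil{\operatorname{Bil}}
\newcommand\map{\operatorname{map}}
\newcommand\id{\mathrm{Id}}

\begin{document}
\title[Bilinear maps of operadic bimodules]{Bilinear maps and the Boardman-Vogt tensor product of bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by means of bilinear maps, of the theorem of Dwyer and Hess that the Boardman-Vogt tensor product extends from operads to their bimodules.
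\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Write $\cat{Op}$ for the category of symmetric operads in simplicial sets and $\otimes$ for its Boardman-Vogt tensor product \cite{BV}. Given $\op P,\op Q\in\cat{Op}$, write $\Bimod{\op P}{\op Q}$ for the category of $(\op P,\op Q)$-bimodules with respect to the composition product $\circ$, and $F_{\op P,\op Q}(\op X)=\op P\circ\op X\circ\op Q$ for the free bimodule on a symmetric sequence $\op X$. Dwyer and Hess \cite[Theorem 1.14]{DH} constructed functors
$$-\tot-:\Bimod{\op P}{\op Q}\times\Bimod{\op P'}{\op Q'}\to\Bimod{\op P\otimes\op P'}{\op Q\otimes\op Q'},$$
natural in the four operads, such that
$$F_{\op P,\op Q}(\op X)\tot F_{\op P',\op Q'}(\op X')=F_{\op P\otimes\op P',\op Q\otimes\op Q'}(\op X\sq\op X').$$
Here $\sq$ is the matrix product of symmetric sequences, known in combinatorics as the arithmetic product \cite{MM}. In this article we prove their theorem by the argument that is familiar for modules over a commutative ring.

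The earlier proofs known to us rest on an interchange map
$$\sigma:(\op V\circ\op W)\sq(\op Y\circ\op Z)\to(\op V\sq\op Y)\circ(\op W\sq\op Z).$$
Dwyer and Hess construct $\sigma$, show that it is associative and compatible with operad multiplication, use it to tensor morphisms of free bimodules, and then pass to coequalizers. That $\sigma$ is part of a duoidal structure was shown by Garner and L\'opez Franco \cite{GLF}; see also \cite{DP}. Gambino, Garner and Vasilakopoulou extended this structure to colored sequences \cite{GGV1} and made it the input to a general theory of tensor products in double categories \cite{GGV2}. Their theory reaches well beyond the theorem above, covering colored operads and the composition of bimodules. When the operads acting on the left are trivial, bimodules are presheaves, and Dwyer, Hess and Knudsen obtain the tensor product more directly as a Kan extension \cite[Section 3]{DHK}.

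Our proof uses neither $\sigma$ nor free resolutions. If $\op N$ is a $(\op P\otimes\op P',\op Q\otimes\op Q')$-bimodule, then $\op N(S\times S')$ is a $(\op P,\op Q)$-bimodule as a function of the finite set $S$ and a $(\op P',\op Q')$-bimodule as a function of $S'$. A three-line calculation shows that the two structures commute (Lemma \ref{lem:commute}). Consequently, the maps that are linear in one variable form a bimodule in the other (Proposition \ref{prop:hom}). The theorem follows formally, in the stronger form that $\tot$ commutes with every extension of coefficients (Theorem \ref{thm:main}). Afterwards we show that $\tot$ is symmetric monoidal (Proposition \ref{prop:monoidal}) and that it is the functor of Dwyer and Hess (Proposition \ref{prop:compare}).

Several ingredients are borrowed. The bimodule structure on $\op N(-\times S')$ and the formula for the right adjoint of $\tot$ come from \cite[Propositions 2.1 and 2.3]{DH}, where the adjunction is deduced from the theorem. We reverse this order, and prove everything that we use. The first characterization of $\tot$ by a universal property is that of \cite{GGV2}, whose commuting multimorphisms play the role of our bilinear maps. The principle that commuting operations yield an internal hom, and with it a tensor product, is classical in universal algebra \cite{Freyd,Linton,BN}. What we contribute is the observation that this principle applies directly to operadic bimodules and makes the analysis of $\sigma$ unnecessary.

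\subsection*{Conventions}

To avoid questions of size, finite sets are taken to be hereditarily finite. They are allowed to be empty. The fiber of a map $T\to S$ over $s$ is written $T_s$, and we identify $\{a\}\times S$ and $S\times\{a\}$ with $S$.

An \emph{element} of a simplicial set is a simplex, and all the elements in any one formula have the same degree. We write $\map(K,L)$ for the simplicial mapping space, and $h(k)\in L$ for the value of $h\in\map(K,L)$ at $k\in K$.

The trivial operad, which is a point in arity 1 and empty otherwise, is denoted $\op J$.

\section{Tensoring bimodules}

\subsection{Operads, bimodules and the Boardman-Vogt relation}

As in the appendix of \cite{DH}, we index by finite sets, so that permutations need not be written out. A symmetric sequence is then a contravariant functor from finite sets and bijections to simplicial sets.

\begin{notn}
A morphism $\op X\circ\op Y\to\op Z$ amounts to a family of simplicial maps
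$$\op X(S)\times\prod_{s\in S}\op Y(T_s)\to\op Z(T),$$
one for each map of finite sets $f:T\to S$, natural with respect to isomorphisms of such maps. We say that the value of this map is formed \emph{along} $f$. We write $p(p_s)_s$ for multiplication in an operad, $p(m_s)_s$ for a left action, and $m\cdot(q_s)_s$ for a right action.

In this notation, the axioms for a $(\op P,\op Q)$-bimodule $\op M$ are the unit laws $1(m)=m=m\cdot(1)_s$ and, for each pair of maps $U\to T\to S$, the associativity laws
\begin{align}
\big(p(p_s)_s\big)(m_t)_t&=p\big(p_s(m_t)_{t\in T_s}\big)_s,\tag{L}\\
p(m_s)_s\cdot(r_t)_t&=p\big(m_s\cdot(r_t)_{t\in T_s}\big)_s,\tag{M}\\
\big(m\cdot(q_s)_s\big)\cdot(r_t)_t&=m\cdot\big(q_s(r_t)_{t\in T_s}\big)_s.\tag{R}
\end{align}
Here $p,p_s\in\op P$ and $q_s,r_t\in\op Q$, and the arities are $S$ for an element without subscript, $T_s$ for one with subscript $s$, and $U_t$ for one with subscript $t$.
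\end{notn}

Bimodules over all pairs of operads form a category $\cat{Bimod}$. A morphism $u:\op M\to\op M_1$ \emph{over} a pair of operad maps $\vp:\op P\to\op P_1$ and $\psi:\op Q\to\op Q_1$ is a morphism of $(\op P,\op Q)$-bimodules from $\op M$ to the restriction $\op M_1|$ of $\op M_1$ along $(\vp,\psi)$.

\begin{defn}
Such a morphism $u$ is an \emph{extension of coefficients} if, for every $(\op P_1,\op Q_1)$-bimodule $\op L$, composition with $u$ is a bijection
$$\Bimod{\op P_1}{\op Q_1}(\op M_1,\op L)\to\Bimod{\op P}{\op Q}(\op M,\op L|).$$
\end{defn}

Extensions of coefficients are closed under composition. A symmetric sequence $\op X$ is the same thing as a $(\op J,\op J)$-bimodule, and a morphism $\op X\to\op M$ over the unit maps $\op J\to\op P$ and $\op J\to\op Q$ is an extension of coefficients exactly when it exhibits $\op M$ as the free bimodule on $\op X$.

\begin{defn}[\cite{BV}]
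The operad $\op P\otimes\op P'$ is obtained from the coproduct of $\op P$ and $\op P'$ by imposing the relation
\begin{equation}\label{eqn:bv}
p(p')_{i\in I}=p'(p)_{i'\in I'}
\end{equation}
in arity $I\times I'$, for all $p\in\op P(I)$ and $p'\in\op P'(I')$. The two sides are formed along the two projections of $I\times I'$. Their common value is denoted $p\otimes p'$.
\end{defn}

Ordering $I\times I'$ lexicographically turns (\ref{eqn:bv}) into the usual relation involving a transpose permutation. We suppress the natural maps $\op P\to\op P\otimes\op P'\leftarrow\op P'$ from the notation. Note that $\op J\otimes\op J=\op J$.

\subsection{The argument in arity 1}

The plan of the proof is already visible when everything is concentrated in arity 1, so that operads are monoids, bimodules are bisets, and $\otimes$ is the cartesian product. On a $(P\times P',Q\times Q')$-biset $N$, the actions of $(P,Q)$ and of $(P',Q')$ commute. The $(P',Q')$-equivariant maps $M'\to N$ therefore form a $(P,Q)$-biset. A map $M\times M'\to N$ that is equivariant in each variable is the same as an equivariant map from $M$ to this biset, so if $M$ is free, then it can be prescribed freely on the generators of $M$. The same holds for the other variable. Hence the product of the free bisets on $X$ and $X'$ is free on $X\times X'$.

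To repeat this in general, we have to say what the two commuting structures are.

\subsection{Pairings and divided powers}

A \emph{pairing} from symmetric sequences $\op X$ and $\op X'$ to $\op Z$ is a family of simplicial maps
$$\op X(S)\times\op X'(S')\to\op Z(S\times S'),$$
natural with respect to bijections of $S$ and of $S'$. The \emph{matrix product} $\op X\sq\op X'$ is the Day convolution for the cartesian product of finite sets. That is, it receives a universal pairing $(x,x')\mapsto x\sq x'$. In coordinates,
$$(\op X\sq\op X')(n)=\coprod_{lm=n}\big(\op X(l)\times\op X'(m)\big)\times_{\mathfrak S_l\times\mathfrak S_m}\mathfrak S_n.$$

It is convenient to handle all of the structure of a bimodule at once.

\begin{defn}
A \emph{$(\op P,\op Q)$-operation} $\omega$ consists of maps of finite sets $T\to S\to I$ and elements $p\in\op P(I)$ and $q_s\in\op Q(T_s)$ for $s\in S$. It acts on a $(\op P,\op Q)$-bimodule $\op M$ by
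$$\omega(m_i)_i=p(m_i)_i\cdot(q_s)_s\in\op M(T),\qquad m_i\in\op M(S_i).$$
\end{defn}

Taking the $q_s$ to be units recovers the left action, taking $p$ to be a unit recovers the right action, and doing both recovers the action of a bijection $T\to S$. Thus a family of simplicial maps between bimodules is a morphism if and only if it commutes with all operations, and a family of simplicial subsets is a sub-bimodule if and only if it is closed under them.

Let $\op N$ be a $(\op P\otimes\op P',\op Q\otimes\op Q')$-bimodule and $S'$ a finite set. The \emph{divided power} $\op N(-\times S')$ is a $(\op P,\op Q)$-bimodule, whose actions along $f:T\to S$ are as follows.
\begin{itemize}
\item The left action of $p\in\op P(S)$ on elements $n_s\in\op N(T_s\times S')$ is $p(n_s)_s$, formed in $\op N$ along $T\times S'\to T\to S$.
\item The right action of elements $q_s\in\op Q(T_s)$ on $n\in\op N(S\times S')$ is $n\cdot(q_s)_{(s,s')}$, formed in $\op N$ along $f\times S':T\times S'\to S\times S'$.
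\end{itemize}
Naturality and the unit laws are inherited from $\op N$. The laws (L), (M) and (R) at $U\to T\to S$ are the same laws for $\op N$ at
$$U\times S'\to T\to S,\qquad U\times S'\to T\times S'\to S,\qquad U\times S'\to T\times S'\to S\times S',$$
respectively. In the same way, $\op N(S\times-)$ is a $(\op P',\op Q')$-bimodule for each $S$.

\begin{notn}
From now on, $\omega=(T\to S\to I,\,p,\,q_s)$ is a $(\op P,\op Q)$-operation and $\omega'=(T'\to S'\to I',\,p',\,q'_{s'})$ is a $(\op P',\op Q')$-operation. On the simplicial sets $\op N(-\times-)$, we let $\omega$ act in the first variable and $\omega'$ in the second. We write $\omega\otimes\omega'$ for the $(\op P\otimes\op P',\op Q\otimes\op Q')$-operation
$$\big(T\times T'\to S\times S'\to I\times I',\ p\otimes p',\ q_s\otimes q'_{s'}\big).$$
\end{notn}

\subsection{The tensor product of bimodules}

We can now state the main result.

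\begin{thm}\label{thm:main}
There is a functor $-\tot-:\cat{Bimod}\times\cat{Bimod}\to\cat{Bimod}$ with the following properties.
\begin{enumerate}
\item If $u$ and $u'$ are morphisms over $(\vp,\psi)$ and $(\vp',\psi')$, then $u\tot u'$ is a morphism over $(\vp\otimes\vp',\psi\otimes\psi')$. In particular, $\tot$ restricts to functors
$$\Bimod{\op P}{\op Q}\times\Bimod{\op P'}{\op Q'}\to\Bimod{\op P\otimes\op P'}{\op Q\otimes\op Q'}.$$
\item If $u$ and $u'$ are extensions of coefficients, then so is $u\tot u'$.
\item For all symmetric sequences $\op X$ and $\op X'$,
$$F_{\op P,\op Q}(\op X)\tot F_{\op P',\op Q'}(\op X')=F_{\op P\otimes\op P',\op Q\otimes\op Q'}(\op X\sq\op X').$$
\end{enumerate}
\end{thm}

\begin{rmk}
Parts (1) and (3) make up \cite[Theorem 1.14]{DH}, with (1) expressing naturality in the operads. Part (2) adds that the functors in (1) commute up to canonical isomorphism with change of operads.
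\end{rmk}

The following lemma is the only place where we use the relation (\ref{eqn:bv}).

\begin{lem}\label{lem:commute}
Let $\op N$ be a $(\op P\otimes\op P',\op Q\otimes\op Q')$-bimodule. For all operations $\omega$ and $\omega'$ and all $n_{ii'}\in\op N(S_i\times S'_{i'})$, we have
$$\omega\big(\omega'(n_{ii'})_{i'}\big)_i=(\omega\otimes\omega')(n_{ii'})_{(i,i')}=\omega'\big(\omega(n_{ii'})_i\big)_{i'}$$
in $\op N(T\times T')$.
\end{lem}

\begin{proof}
We calculate in $\op N$:
\begin{align*}
\omega\big(\omega'(n_{ii'})_{i'}\big)_i
&=p\Big(p'(n_{ii'})_{i'}\cdot(q'_{s'})_{(s,s')\in S_i\times S'}\Big)_i\cdot(q_s)_{(s,t')\in S\times T'}\\
&=\Big(p\big(p'(n_{ii'})_{i'}\big)_i\cdot(q'_{s'})_{(s,s')\in S\times S'}\Big)\cdot(q_s)_{(s,t')\in S\times T'}\\
&=\big(p(p')_{i\in I}\big)(n_{ii'})_{(i,i')}\cdot\big(q'_{s'}(q_s)_{t'\in T'_{s'}}\big)_{(s,s')\in S\times S'}.
\end{align*}
The first line is the definition. The second is (M) at $S\times T'\to S\times S'\to I$. The third is (L) at $S\times S'\to I\times I'\to I$, together with (R) at $T\times T'\to S\times T'\to S\times S'$. By (\ref{eqn:bv}), the two operadic composites in the last line are $p\otimes p'$ and $q_s\otimes q'_{s'}$. This proves the first equality. Since (\ref{eqn:bv}) is symmetric, exchanging the roles of the two variables proves the second.
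\end{proof}

In the next definition and the two propositions after it, $\op M$ is a $(\op P,\op Q)$-bimodule, $\op M'$ is a $(\op P',\op Q')$-bimodule, and $\op N$ is a $(\op P\otimes\op P',\op Q\otimes\op Q')$-bimodule.

\begin{defn}
A family of simplicial maps $\beta:\op M(S)\times\op M'(S')\to\op N(S\times S')$ is \emph{bilinear} if
\begin{align}
\beta\big(\omega(m_i)_i,\,m'\big)&=\omega\big(\beta(m_i,m')\big)_i,\label{eqn:first}\\
\beta\big(m,\,\omega'(m'_{i'})_{i'}\big)&=\omega'\big(\beta(m,m'_{i'})\big)_{i'}\label{eqn:second}
\end{align}
for all operations $\omega,\omega'$ and all elements to which they apply. The set of bilinear maps is denoted $\Bil(\op M,\op M';\op N)$.
\end{defn}

Since bijections act as operations, every bilinear map is a pairing. If all four operads are $\op J$, then there are no other operations, and every pairing is bilinear.

\begin{prop}\label{prop:exist}
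There are a $(\op P\otimes\op P',\op Q\otimes\op Q')$-bimodule $\op M\tot\op M'$ and a bilinear map $(m,m')\mapsto m\tot m'$ into it, composition with which gives a bijection
$$\Bimod{\op P\otimes\op P'}{\op Q\otimes\op Q'}(\op M\tot\op M',\op N)\cong\Bil(\op M,\op M';\op N)$$
for every $\op N$.
\end{prop}

\begin{proof}
Morphisms from $\op G=F_{\op P\otimes\op P',\op Q\otimes\op Q'}(\op M\sq\op M')$ to $\op N$ correspond to pairings from $\op M$ and $\op M'$ to $\op N$. Such a morphism commutes with the operations in both variables. Its pairing is therefore bilinear if and only if it respects the relations
$$\omega(m_i)_i\sq m'\sim\omega(m_i\sq m')_i,\qquad m\sq\omega'(m'_{i'})_{i'}\sim\omega'(m\sq m'_{i'})_{i'}.$$
Let $\op M\tot\op M'$ be the quotient of $\op G$ by the smallest equivalence relation that contains these and is compatible with the simplicial operators and the bimodule structure. Let $m\tot m'$ be the class of $m\sq m'$.
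\end{proof}

We next curry bilinear maps. Put
$$\op E(S)=\prod_{S'}\map\big(\op M'(S'),\op N(S\times S')\big).$$
Since each $\op N(-\times S')$ is a $(\op P,\op Q)$-bimodule, so is $\op E$, under the pointwise operations
$$\big(\omega(h_i)_i\big)(m')=\omega\big(h_i(m')\big)_i.$$
Call $h\in\op E(S)$ \emph{linear} if $h\big(\omega'(m'_{i'})_{i'}\big)=\omega'\big(h(m'_{i'})\big)_{i'}$ for all $\omega'$ and $m'_{i'}$ of the same degree as $h$. Let $[\op M',\op N](S)$ be the simplicial subset of $\op E(S)$ consisting of the elements whose images under all simplicial operators are linear. This is the usual simplicial set of $(\op P',\op Q')$-bimodule maps from $\op M'$ to $\op N(S\times-)$.

\begin{prop}\label{prop:hom}
The family $[\op M',\op N]$ is a sub-bimodule of $\op E$, and the formula $\beta(m,m')=g(m)(m')$ defines a bijection
$$\Bimod{\op P}{\op Q}\big(\op M,[\op M',\op N]\big)\cong\Bil(\op M,\op M';\op N).$$
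\end{prop}

\begin{proof}
If the $h_i$ are linear, then so is $h=\omega(h_i)_i$, because Lemma \ref{lem:commute} gives
$$h\big(\omega'(m'_{i'})_{i'}\big)=\omega\Big(\omega'\big(h_i(m'_{i'})\big)_{i'}\Big)_i=\omega'\Big(\omega\big(h_i(m'_{i'})\big)_i\Big)_{i'}=\omega'\big(h(m'_{i'})\big)_{i'}.$$
The structure maps of $\op E$ are simplicial, so $[\op M',\op N]$ is closed under the operations as well.

By the exponential law, families of simplicial maps $g:\op M(S)\to\op E(S)$ correspond to families of simplicial maps $\beta:\op M(S)\times\op M'(S')\to\op N(S\times S')$. Equation (\ref{eqn:first}) says that $g$ commutes with all operations, and equation (\ref{eqn:second}) says that it takes values in $[\op M',\op N]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $u:\op M\to\op M_1$ and $u':\op M'\to\op M'_1$ be morphisms over $(\vp,\psi)$ and $(\vp',\psi')$. Restricting a bimodule along $(\vp\otimes\vp',\psi\otimes\psi')$ restricts its operations in the first variable along $(\vp,\psi)$ and those in the second along $(\vp',\psi')$. Thus $(m,m')\mapsto u(m)\tot u'(m')$ is a bilinear map into $(\op M_1\tot\op M'_1)|$. By Proposition \ref{prop:exist}, there is a unique morphism $u\tot u'$ over $(\vp\otimes\vp',\psi\otimes\psi')$ such that
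$$(u\tot u')(m\tot m')=u(m)\tot u'(m').$$
Uniqueness implies that identities and composites are preserved.

(2) Let $u:\op M\to\op M_1$ be an extension of coefficients over $\vp:\op P\to\op P_1$ and $\psi:\op Q\to\op Q_1$. Let $\op N$ be a $(\op P_1\otimes\op P',\op Q_1\otimes\op Q')$-bimodule and $\op N|$ its restriction along $(\vp\otimes\id,\psi\otimes\id)$. This restriction does not affect the operations in the second variable, so $[\op M',\op N|]=[\op M',\op N]|$. Propositions \ref{prop:exist} and \ref{prop:hom} then give bijections
\begin{align*}
\Bimod{\op P_1\otimes\op P'}{\op Q_1\otimes\op Q'}(\op M_1\tot\op M',\op N)
&\cong\Bimod{\op P_1}{\op Q_1}\big(\op M_1,[\op M',\op N]\big)\\
&\cong\Bimod{\op P}{\op Q}\big(\op M,[\op M',\op N|]\big)\\
&\cong\Bimod{\op P\otimes\op P'}{\op Q\otimes\op Q'}(\op M\tot\op M',\op N|),
\end{align*}
the second being composition with $u$. Their composite sends $g$ to the morphism $m\tot m'\mapsto g\big(u(m)\tot m'\big)$, which is $g(u\tot\id)$. Hence $u\tot\id$ is an extension of coefficients. The two variables play symmetric roles throughout, so $\id\tot u'$ is one too, and therefore so is $u\tot u'=(\id\tot u')(u\tot\id)$.

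(3) Regard $\op X$ and $\op X'$ as $(\op J,\op J)$-bimodules. Since bilinear maps are then just pairings, their tensor product is $\op X\sq\op X'$. Applying (2) to the inclusions of the generators, we find that
$$\op X\sq\op X'\to F_{\op P,\op Q}(\op X)\tot F_{\op P',\op Q'}(\op X'):\ x\sq x'\mapsto x\tot x'$$
exhibits its target as the free $(\op P\otimes\op P',\op Q\otimes\op Q')$-bimodule on $\op X\sq\op X'$. The resulting isomorphism with $F_{\op P\otimes\op P',\op Q\otimes\op Q'}(\op X\sq\op X')$ is natural in the sequences and in the operads, as one sees on the generators $x\sq x'$.

Finally, the argument has used only the universal property of $\op M\tot\op M'$. As in \cite{DH}, we may therefore choose $F_{\op P\otimes\op P',\op Q\otimes\op Q'}(\op X\sq\op X')$ as the universal object when both factors are free, regarding each free bimodule as labeled by its generating sequence. The isomorphism is then an equality.
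\end{proof}

\begin{rmk}
The proof also applies to compactly generated Hausdorff spaces, with points in place of simplices. There $[\op M',\op N](S)$ is the closed subspace of linear points of $\op E(S)$. In Proposition \ref{prop:exist}, to keep the quotient Hausdorff, one identifies two points of $\op G$ when they are identified by every morphism whose pairing is bilinear.
\end{rmk}

\section{The algebra of the tensor product}

The proof of Theorem \ref{thm:main} is complete. In this section we collect some consequences of the construction.

\subsection{Adjoints and monoidal structure}

Propositions \ref{prop:exist} and \ref{prop:hom} combine to give the adjunction of \cite[Proposition 2.3]{DH}.

\begin{cor}\label{cor:closed}
For each $(\op P',\op Q')$-bimodule $\op M'$, the functor
$$-\tot\op M':\Bimod{\op P}{\op Q}\to\Bimod{\op P\otimes\op P'}{\op Q\otimes\op Q'}$$
has right adjoint $[\op M',-]$. By symmetry, for fixed operads $\tot$ preserves colimits in each variable.
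\end{cor}

Bilinearity and Lemma \ref{lem:commute} also give the formula
\begin{equation}\label{eqn:formula}
\omega(m_i)_i\tot\omega'(m'_{i'})_{i'}=(\omega\otimes\omega')(m_i\tot m'_{i'})_{(i,i')}.
\end{equation}

\begin{prop}\label{prop:monoidal}
The functor $\tot$ is a symmetric monoidal product on $\cat{Bimod}$, with unit $\op J$, lying over the symmetric monoidal product $\otimes$ on $\cat{Op}\times\cat{Op}$.
\end{prop}

\begin{proof}
Exchanging the two variables preserves bilinearity, which gives the symmetry. A bilinear map from $\op M$ and $\op J$ to $\op N$ is just a morphism $\op M\to\op N$, which gives the unit constraint.

For associativity, identify the two bracketings of a triple tensor product of operads. By Corollary \ref{cor:closed} and Proposition \ref{prop:exist}, morphisms $(\op M\tot\op M')\tot\op M''\to\op N$ correspond to bilinear maps from $\op M$ and $\op M'$ to $[\op M'',\op N]$. The operations of $[\op M'',\op N]$ are pointwise, so these are the families of simplicial maps
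$$\op M(S)\times\op M'(S')\times\op M''(S'')\to\op N(S\times S'\times S'')$$
that commute with the operations in each of the three variables. By symmetry, morphisms $\op M\tot(\op M'\tot\op M'')\to\op N$ have the same description. We obtain an isomorphism sending $(m\tot m')\tot m''$ to $m\tot(m'\tot m'')$.

By (\ref{eqn:formula}) and induction, an iterated tensor product is generated by the iterated tensors of elements of its factors. On these generators, each constraint rebrackets or reorders the entries, or deletes a unit, and relabels by the corresponding canonical bijection of finite sets. The naturality and coherence diagrams thus commute because they do so for $\otimes$ and for the cartesian product of finite sets.
\end{proof}

\subsection{Comparison with the construction of Dwyer and Hess}

Every element of $F_{\op P,\op Q}(\op X)$ has the form $\omega(x_i)_i$ with $x_i\in\op X$. By (\ref{eqn:formula}), the universal bilinear map for two free bimodules therefore induces the morphism
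\begin{align*}
\upsilon:F_{\op P,\op Q}(\op X)\sq F_{\op P',\op Q'}(\op X')&\to F_{\op P\otimes\op P',\op Q\otimes\op Q'}(\op X\sq\op X'),\\
\omega(x_i)_i\sq\omega'(x'_{i'})_{i'}&\mapsto(\omega\otimes\omega')(x_i\sq x'_{i'})_{(i,i')}.
\end{align*}
This is the map $\upsilon$ of \cite[Theorem 1.22]{DH}. Indeed, that map is defined by two applications of
$$\sigma:\big(v;(w_s)_s\big)\sq\big(y;(z_{s'})_{s'}\big)\mapsto\big(v\sq y;(w_s\sq z_{s'})_{(s,s')}\big),$$
followed by $p\sq p'\mapsto p\otimes p'$ and $q\sq q'\mapsto q\otimes q'$. The compatibility of $\upsilon$ with operad multiplication, which is the main technical result of \cite{DH}, is equation (\ref{eqn:formula}) for elements $m_i$ and $m'_{i'}$ of free bimodules.

\begin{prop}\label{prop:compare}
The functor of Theorem \ref{thm:main} is naturally isomorphic to the one constructed in \cite{DH}.
\end{prop}

\begin{proof}
Given morphisms $a$ and $a'$ of free bimodules, Dwyer and Hess define $\xi(a,a')$ to be the morphism that sends a generator $x\sq x'$ to $\upsilon\big(a(x)\sq a'(x')\big)$. This element is $a(x)\tot a'(x')$, so $\xi(a,a')=a\tot a'$. They then define the tensor product of $\op M$ and $\op M'$ as the colimit of the diagram obtained by applying $\xi$ to the parallel pairs in the canonical coequalizers
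$$F_{\op P,\op Q}F_{\op P,\op Q}\op M\rightrightarrows F_{\op P,\op Q}\op M\to\op M,\qquad F_{\op P',\op Q'}F_{\op P',\op Q'}\op M'\rightrightarrows F_{\op P',\op Q'}\op M'\to\op M'.$$
By Corollary \ref{cor:closed}, this colimit is $\op M\tot\op M'$, naturally in $\op M$ and $\op M'$.
\end{proof}

\end{document}
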